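\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz}
\usepackage[T1]{fontenc}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{An Elementary Proof of Zero-Temperature Chaos for a Bidimensional Finite-Range Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Barbieri, Bissacot, Dalle Vedove and Thieullen, obtained independently by Chazottes and Shinoda, that a finite-range potential on a bidimensional full shift can be chaotic at zero temperature. Earlier proofs run Turing machines inside hierarchical tilings. Ours uses four local rules on $24$ symbols. At inverse temperature $\frac k2\ln 2$, the balance between entropy and energy selects a family of parallel lines at spacing exactly $k$, and the rules display the parity of $k$ as a color. The main tools are the chain rule for entropy and translation invariance.
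\end{abstract}

\section{Introduction}

A potential $\varphi$ on a full shift determines, at each inverse temperature $\beta$, a set of \emph{equilibrium measures}: the invariant measures that maximize entropy minus $\beta$ times energy. Their accumulation points as $\beta\to+\infty$ minimize the energy. It may happen that, along some sequence of temperatures, all the equilibrium measures are driven back and forth between two disjoint sets of configurations. This \emph{zero-temperature chaotic behavior} was discovered by van Enter and Ruszel~\cite{vER} in a model with continuous spins.

For a finite alphabet in dimension one, Lipschitz potentials can fail to have a zero-temperature limit, see Chazottes and Hochman~\cite{CH} and Coronel and Rivera-Letelier~\cite{CRL}. Finite-range potentials always have one, by a theorem of Br\'emont~\cite{Bre}; see also Leplaideur~\cite{Lep} and Jenkinson and Pollicott~\cite{JP}.

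In dimension $d\geq3$, Chazottes and Hochman~\cite{CH} obtained finite-range counterexamples from a simulation theorem of Hochman~\cite{Hoc}, and suggested that a more direct construction should be possible. The case $d=2$ was settled by Barbieri, Bissacot, Dalle Vedove and Thieullen~\cite{BBDT} and by Chazottes and Shinoda~\cite{CS}. These proofs use the simulation theorems of Aubrun and Sablik~\cite{AS} and of Durand, Romashchenko and Shen~\cite{DRS} respectively, together with estimates extracted from the underlying constructions. Gayral, Sablik and Taati~\cite{GST} then characterized the sets of ground states of uniformly chaotic models by embedding computations in Robinson tilings.

We prove the main theorem of~\cite{BBDT} directly, in the following explicit form.

\begin{theorem}\label{theorem:Main}
Some finite-range potential on a bidimensional full shift over a finite alphabet has zero-temperature chaotic behavior.

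More precisely, there are an alphabet $\A$ of $24$ symbols, a potential $\varphi$ depending on a $2\times2$ square, and a partition of $\A^{\ZZ^2}$ into two clopen sets $G_1,G_2$ with the following property. For every $k\geq1$, every equilibrium measure at inverse temperature $\beta_k=\frac k2\ln2$ gives mass at least
\[
1-300\,(k+1)^3\,2^{-k/2}
\]
to $G_1$ if $k$ is odd, and to $G_2$ if $k$ is even.
\end{theorem}

The model consists of vertical lines, which carry entropy, and diagonal lines, which must alternate with them. Each crossing of two lines costs one unit of energy. At spacing $n$ the entropy per site is $(\ln 2)/n$ and the energy per site is $1/n^2$, so the best spacing is $n=2\beta/\ln2$. The temperature therefore chooses a scale by itself, and no sequence of scales has to be programmed into the rules. A counter modulo $2$ makes the parity of the chosen scale visible at every site.

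Several ingredients come from earlier work. Duplicating a symbol to turn its frequency into entropy is a device of Hochman and Meyerovitch~\cite{HM}, used for the present problem in~\cite{CH,BBDT}. As in~\cite{CH,BBDT}, we locate the equilibrium measures by comparing a lower and an upper bound for the pressure. A sequence of states that dominate one after another, with alternating types, is already the mechanism of~\cite{vER}. Forcing equal spacings by diagonal signals is standard in the theory of tilings, and penalizing a pattern that occurs once per period of a tiling appears in~\cite{BCLPW}. What we add is the model itself and an estimate (Lemma~\ref{lemma:Blocks}) showing that a violation of the rules saves only a bounded amount of energy, whatever the spacing. This estimate removes the need for the reconstruction and relative complexity functions of~\cite{BBDT}.

In Section~\ref{section:Outline} we define the potential, state three lemmas, and deduce Theorem~\ref{theorem:Main} from them. Section~\ref{section:Construction} treats the combinatorics of the rules, and Section~\ref{section:Entropy} contains the two entropy computations.

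\section{Definitions and outline of the proof}\label{section:Outline}

Let $\A$ be a finite set. The group $\ZZ^2$, with basis $e_1=(1,0)$ and $e_2=(0,1)$, acts on the full shift $\Sigma=\A^{\ZZ^2}$ by $(\sigma^ux)(v)=x(u+v)$. We write $H_\mu$ for the Shannon entropy of a random variable under a measure $\mu$, with natural logarithms. The entropy of an invariant probability measure $\mu$ is
\[
h(\mu)=\lim_{N\to+\infty}\frac1{N^2}H_\mu\big(x|_{\llbracket1,N\rrbracket^2}\big).
\]

\begin{definition}
A potential $\varphi\colon\Sigma\to\mathbb R$ has \emph{finite range} if $\varphi(x)$ depends only on the restriction of $x$ to a fixed finite square. Its \emph{pressure} at inverse temperature $\beta\geq0$ is
\[
P(\beta\varphi)=\sup_\mu\Big\{h(\mu)-\beta\int\varphi\,d\mu\Big\},
\]
where $\mu$ ranges over the invariant probability measures. A measure attaining the supremum is an \emph{equilibrium measure} at $\beta$.
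\end{definition}

Equilibrium measures exist, because $h$ is upper semicontinuous; see Keller~\cite{Kel}. The position of the square does not matter, since $\varphi$ and $\varphi\circ\sigma^u$ have the same integral against every invariant measure.

\begin{definition}
A potential has \emph{zero-temperature chaotic behavior} if there are a sequence $\beta_k\to+\infty$ and disjoint compact sets $G_1,G_2\subseteq\Sigma$ such that, for any choice of equilibrium measures $\mu_k$ at $\beta_k$, all weak$^*$ accumulation points of $(\mu_{2k+1})_k$ are supported in $G_1$, and all those of $(\mu_{2k})_k$ are supported in $G_2$.
\end{definition}

In~\cite{BBDT} this is only required of ergodic $\mu_k$. We shall not use ergodicity.

We now describe the model.

\begin{definition}[The alphabet and the rules]
Let $\FF=\ZZ/2\ZZ$ and
\[
\A=\FF\times\FF\times\big(\FF^2\sqcup\{0',0''\}\big),
\]
so that $\A$ has $24$ symbols. When one of the two extra symbols $0',0''$ occurs in a sum, it is read as $(0,0)\in\FF^2$. For $x\in\Sigma$ write $x(u)=(b(u),c(u),q(u))$. We call $c(u)$ the \emph{color} and $q(u)$ the \emph{counter} of the site $u$. The site carries a \emph{ball} if $b(u)=1$, and it is a \emph{wall} if $q(u)\in\{0',0''\}$. A wall carrying a ball is a \emph{crossing}.

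The site $u$ is a \emph{defect} if at least one of the following rules fails:
\begin{enumerate}
\item[(R1)] $u$ is a wall if and only if $u-e_2$ is a wall;
\item[(R2)] $b(u)=b(u-e_1-e_2)$;
\item[(R3)] $c(u)=c(u-e_1)$;
\item[(R4)] $q(u-e_1)+(b(u),1)=
\begin{cases}
q(u)&\text{if $u$ is not a wall},\\
(1,c(u))&\text{if $u$ is a wall}.
\end{cases}$
\end{enumerate}
\end{definition}

Thus walls form vertical lines and balls form diagonal lines. Along a row, the counter records modulo $2$ the number of balls and the number of sites seen since the last wall. The next wall checks that the first number is odd and that the second agrees with the color. No rule distinguishes $0'$ from $0''$.

\begin{definition}[The potential]
Let $W$, $C$ and $F$ be the sets of configurations in which the origin is, respectively, a wall, a crossing and a defect. We define
\[
\varphi=\mathbf 1_C+3\cdot\mathbf 1_F,\qquad G_1=\{x:c(0)=1\},\qquad G_2=\{x:c(0)=0\}.
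\]
\end{definition}

The potential depends only on the square $\{-1,0\}^2$, and $G_1,G_2$ form a clopen partition of $\Sigma$. For $n\geq1$ put
\[
f_\beta(n)=\frac{\ln2}{n}-\frac{\beta}{n^2}.
\]
The first lemma is obtained by testing the pressure on equally spaced lines.

\begin{lemma}\label{lemma:LowerBound}
For all $\beta\geq0$ and $k\geq1$, we have $P(\beta\varphi)\geq f_\beta(k)$.
\end{lemma}

The second lemma says that entropy is produced only at walls and at defects. Let $\eta(t)=-t\ln t-(1-t)\ln(1-t)$ for $t\in[0,1]$.

\begin{lemma}\label{lemma:Entropy}
Let $\mu$ be an invariant probability measure and $\epsilon=\mu(F)$. Then
\[
h(\mu)\leq\mu(W)\ln2+\epsilon\ln24+\eta(\epsilon).
\]
\end{lemma}

The third lemma relates the densities of walls and crossings to the spacings between walls.

\begin{definition}
A \emph{block of length $n\geq1$} in a configuration is a segment $\{u+e_1,\dots,u+ne_1\}$ such that $u$ and $u+ne_1$ are walls and no site strictly between them is a wall. The block is \emph{good} if none of the $n+1$ sites $u,u+e_1,\dots,u+ne_1$ is a defect. Given an invariant probability measure, we denote by $\lambda_n$ the probability that the origin belongs to a good block of length $n$.
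\end{definition}

Distinct blocks are disjoint, so $\sum_{n\geq1}\lambda_n\leq1$.

\begin{lemma}\label{lemma:Blocks}
Let $\mu$ be an invariant probability measure and $\epsilon=\mu(F)$.
\begin{enumerate}
\item\label{item:Color} A good block of length $n$ contains a ball, and all its sites have color $n\bmod2$.
\item\label{item:Walls} $\displaystyle\mu(W)\leq\sum_{n\geq1}\frac{\lambda_n}{n}+2\epsilon$.
\item\label{item:Crossings} $\displaystyle\mu(C)\geq\sum_{n\geq1}\frac{\lambda_n}{n^2}-2\epsilon$.
\end{enumerate}
\end{lemma}

By item~\ref{item:Crossings}, a defect saves at most two crossings on average, which is why $\varphi$ charges $3$ for it. We now derive the theorem from the three lemmas.

\begin{proof}[Proof of Theorem~\ref{theorem:Main}]
Let $\mu$ be an equilibrium measure at $\beta\geq0$ and let $\epsilon=\mu(F)$. Lemmas~\ref{lemma:Entropy} and~\ref{lemma:Blocks} give
\[
h(\mu)\leq\ln2\sum_{n\geq1}\frac{\lambda_n}{n}+\epsilon\ln96+\eta(\epsilon),
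\qquad
\int\varphi\,d\mu\geq\sum_{n\geq1}\frac{\lambda_n}{n^2}+\epsilon.
\]
By concavity of the logarithm, $\eta(\epsilon)+\epsilon\ln t\leq\ln(1+t)\leq t$ for all $t>0$. Taking $t=96e^{-\beta}$, we get
\begin{equation}\label{equation:UpperBound}
P(\beta\varphi)=h(\mu)-\beta\int\varphi\,d\mu\leq\sum_{n\geq1}\lambda_nf_\beta(n)+96e^{-\beta}.
\end{equation}

Now let $\beta=\beta_k=\frac k2\ln2$ with $k\geq1$. Completing the square,
\[
f_\beta(n)=\frac{\ln2}{2k}\Big(1-\Big(1-\frac kn\Big)^2\Big).
\]
Every integer $n\geq1$ other than $k$ satisfies $|1-k/n|\geq1/(k+1)$, and $\sum_{n\neq k}\lambda_n\leq1-\lambda_k$. Hence Lemma~\ref{lemma:LowerBound} and~\eqref{equation:UpperBound} yield
\[
\frac{\ln2}{2k}\leq P(\beta_k\varphi)\leq\frac{\ln2}{2k}\Big(1-\frac{1-\lambda_k}{(k+1)^2}\Big)+96\cdot2^{-k/2}.
\]
It follows that
\[
1-\lambda_k\leq\frac{192}{\ln2}\,k(k+1)^2\,2^{-k/2}\leq300\,(k+1)^3\,2^{-k/2}.
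\]
By item~\ref{item:Color} of Lemma~\ref{lemma:Blocks}, we have $\mu(G_1)\geq\lambda_k$ if $k$ is odd, and $\mu(G_2)\geq\lambda_k$ if $k$ is even. This is the stated bound.

Finally, choose any equilibrium measures $\mu_k$ at $\beta_k$. Then $\mu_{2k+1}(G_1)\to1$ and $\mu_{2k}(G_2)\to1$. Since $G_1$ is clopen, every accumulation point of $(\mu_{2k+1})_k$ gives it full mass and is therefore supported in it. The same holds for $(\mu_{2k})_k$ and $G_2$.
\end{proof}

\section{The construction in detail}\label{section:Construction}

\subsection{The periodic grids}\label{section:Grids}

For $k\geq1$ we define the \emph{grid of mesh $k$} as follows (Figure~\ref{figure:Grid}). The site $(i,j)$ is a wall if and only if $k$ divides $i$, and it carries a ball if and only if $k$ divides $i-j$. Every site has color $k\bmod2$. The counters between two walls are filled in from left to right by the first case of (R4). The counter at each wall may be either $0'$ or $0''$.

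Rules (R1)--(R3) clearly hold. Each block has $k$ sites and exactly one ball, so at a wall $u$ the left-hand side of (R4) is $(1,k\bmod 2)=(1,c(u))$. The grid therefore has no defects. Its crossings are the sites of $k\ZZ^2$, and apart from the choices between $0'$ and $0''$ it is invariant under $k\ZZ^2$.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=0.4]
\foreach \x in {0,4,8,12} {\fill[black!20] (\x,0) rectangle ++(1,9);}
\draw[black!40] (0,0) grid (13,9);
\foreach \x in {0,...,12} {\foreach \y in {0,...,8} {
  \pgfmathtruncatemacro{\rem}{mod(\x-\y+8,4)}
  \ifnum\rem=0 \fill (\x+0.5,\y+0.5) circle (0.24);\fi}}
\end{tikzpicture}
\caption{The grid of mesh $4$. Walls are shaded and balls are drawn as dots. Each shaded site carries one free bit, and each dot on a shaded site costs one unit of energy.}
\label{figure:Grid}
\end{figure}

\subsection{The blocks}

\begin{proof}[Proof of Lemma~\ref{lemma:Blocks}]
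\emph{Item~\ref{item:Color}.} Let $\{u+e_1,\dots,u+ne_1\}$ be a good block. Since $u$ is a wall, $q(u)$ is read as $(0,0)$. Applying (R4) successively at the $n$ sites of the block gives
\[
\Big(\sum_{i=1}^nb(u+ie_1),\;n\Big)=\big(1,\;c(u+ne_1)\big)\quad\text{in }\FF^2.
\]
So the block contains a ball, and its last site has color $n\bmod2$. By (R3), all its sites have that color.

\emph{Item~\ref{item:Walls}.} Let $E_n$ be the set of configurations in which $\{e_1,\dots,ne_1\}$ is a block, and let $D_n\subseteq E_n$ be the subset where this block is not good. The sets $E_n$ are pairwise disjoint. For $1\leq i\leq n$, the set $\sigma^{ie_1}(E_n)$ is the event that the origin is the $i$-th site of a block of length $n$. These events are also pairwise disjoint as $(n,i)$ varies. By invariance of $\mu$,
\begin{equation}\label{equation:Lambda}
\lambda_n=n\,\mu(E_n\setminus D_n).
\end{equation}
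If $x\in D_n$, then $\sigma^{ie_1}x\in F$ for some $0\leq i\leq n$. Using invariance and disjointness again,
\begin{equation}\label{equation:BadBlocks}
\sum_{n\geq1}\mu(D_n)\leq\sum_{n\geq1}\mu(E_n\cap F)+\sum_{n\geq1}\sum_{i=1}^n\mu\big(\sigma^{ie_1}(E_n)\cap F\big)\leq2\epsilon.
\end{equation}
By Poincar\'e recurrence for $\sigma^{e_1}$, almost every configuration of $W$ has another wall on the positive horizontal axis. Thus $\mu(W)=\sum_n\mu(E_n)$, and item~\ref{item:Walls} follows from~\eqref{equation:Lambda} and~\eqref{equation:BadBlocks}.

\emph{Item~\ref{item:Crossings}.} We follow the leftmost ball of a block down its diagonal to the wall on its left. For $1\leq j\leq n$, let $E_{n,j}\subseteq E_n$ be the set where the leftmost ball of the block $\{e_1,\dots,ne_1\}$ is at $je_1$. These $n$ sets are disjoint, and by item~\ref{item:Color} they cover $E_n\setminus D_n$. Put also $E_{n,0}=E_n\cap C$. We claim that
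\[
\sigma^{-e_2}(E_{n,j}\setminus D_n)\subseteq E_{n,j-1}\qquad(1\leq j\leq n).
\]
Indeed, let $x\in E_{n,j}\setminus D_n$ and $y=\sigma^{-e_2}x$, so that $y(i,0)=x(i,-1)$. Rule (R1) for $x$ at the sites $0,e_1,\dots,ne_1$ gives $y\in E_n$. Rule (R2) for $x$ at the sites $e_1,\dots,je_1$ shows that $y$ has a ball at $(j-1)e_1$ and none at $ie_1$ for $0\leq i<j-1$. Hence $y\in E_{n,j-1}$, both when $j\geq2$ and when $j=1$.

By the claim and invariance, $\mu(E_{n,j})\leq\mu(E_{n,j-1})+\mu(E_{n,j}\cap D_n)$. Iterating, and using that the sets $E_{n,j}\cap D_n$ with $1\leq j\leq n$ are disjoint, we obtain
\[
\mu(E_{n,j})\leq\mu(E_n\cap C)+\mu(D_n)\qquad(1\leq j\leq n).
\]
Together with~\eqref{equation:Lambda}, this gives
\[
\frac{\lambda_n}{n^2}=\frac1n\,\mu(E_n\setminus D_n)\leq\frac1n\sum_{j=1}^n\mu(E_{n,j})\leq\mu(E_n\cap C)+\mu(D_n).
\]
Summing over $n$ and applying~\eqref{equation:BadBlocks} proves item~\ref{item:Crossings}.
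\end{proof}

\section{Analysis of the entropy}\label{section:Entropy}

\begin{proof}[Proof of Lemma~\ref{lemma:LowerBound}]
Take the grid of mesh $k$ from Section~\ref{section:Grids}, and choose between $0'$ and $0''$ at its walls by independent fair coins. The resulting law is invariant under $k\ZZ^2$. Translate the configuration by an independent vector $T$, uniform in $\llbracket0,k-1\rrbracket^2$. This defines an invariant measure $\nu$ with $\nu(F)=0$ and $\nu(C)=1/k^2$, so $\int\varphi\,d\nu=1/k^2$.

For $m\geq1$ the square $\llbracket1,mk\rrbracket^2$ contains exactly $m^2k$ walls. Given $T$, the pattern in this square is therefore uniformly distributed on $2^{m^2k}$ patterns. Conditioning does not increase entropy, so $H_\nu(x|_{\llbracket1,mk\rrbracket^2})\geq m^2k\ln2$. Hence $h(\nu)\geq(\ln2)/k$ and $P(\beta\varphi)\geq f_\beta(k)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:Entropy}]
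Let $Y=\big(x(-e_1),x(-e_2),x(-e_1-e_2)\big)$. Read the square $\llbracket1,N\rrbracket^2$ row by row from the bottom, and each row from left to right. Every site $u\in\llbracket2,N\rrbracket^2$ is read after $u-e_1$, $u-e_2$ and $u-e_1-e_2$. By the chain rule and invariance,
\[
H_\mu\big(x|_{\llbracket1,N\rrbracket^2}\big)\leq(2N-1)\ln24+(N-1)^2H_\mu\big(x(0)\mid Y\big).
\]
Since $H_\mu(\mathbf 1_F)=\eta(\epsilon)$, it follows that
\[
h(\mu)\leq H_\mu\big(x(0)\mid Y\big)\leq\eta(\epsilon)+H_\mu\big(x(0)\mid Y,\mathbf 1_F\big).
\]
Consider the atoms of the partition generated by $(Y,\mathbf 1_F)$. Those contained in $F$ contribute at most $\epsilon\ln24$ to the last term. Outside $F$, rules (R1)--(R3) determine from $Y$ whether the origin is a wall, as well as $b(0)$ and $c(0)$. If the origin is not a wall, (R4) determines $q(0)$ too. So an atom outside $F$ either determines $x(0)$, or is contained in $W$ and leaves two values for $x(0)$. These atoms contribute at most $\mu(W)\ln2$.
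\end{proof}

\begin{remark}
The same rules define a potential on $\A^{\ZZ^d}$ for every $d\geq2$, with $e_1,e_2$ the first two basis vectors, and Theorem~\ref{theorem:Main} holds for it with the same constants. In the proof of Lemma~\ref{lemma:LowerBound}, place the same grid in every plane parallel to $e_1$ and $e_2$, with independent coins at all walls. In the proof of Lemma~\ref{lemma:Entropy}, read the cube one such plane at a time. The rest of the argument is unchanged.
\end{remark}

\end{document}
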